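\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Int}{int}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{para}[1]{\par\medskip\noindent{\bf #1.}\ }{\par\medskip}

\title{The Novikov complex over the group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranicki proved that the Novikov complex of a circle-valued Morse function is isomorphic to a complex defined over a noncommutative localization of the group ring. We show that an Ore condition decides exactly when the complex and its comparison map with the cellular chain complex can always be defined over the group ring itself. The condition holds for every closed 1-form if the group is virtually polycyclic. For such fundamental groups, a circle-valued Morse function without critical points of index or coindex $\le 2$ even has a gradient with only finitely many flow lines between critical points of consecutive index. For every large finitely presented group there are Morse functions for which every gradient has exponentially many.
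\end{abstract}

\maketitle

\section*{Introduction}

The Morse--Smale complex of a real-valued Morse function counts finitely many flow lines, and has coefficients in a group ring. For a circle-valued Morse function, or a Morse closed 1-form, there may be infinitely many flow lines, and the count is a power series. We ask when the power series can be avoided.

Let $\omega$ be a Morse closed 1-form on a closed connected $m$-dimensional manifold $M$. Let $\wt M$ be a connected regular cover, with group $G$, on which $\omega=d\wt f$. Define $\xi:G\to\R$ by $\wt f(gx)=\wt f(x)-\xi(g)$. For a Morse function $f:M\to S^1=\R/\Z$ we always take $\omega=df$ and the universal cover, assume that $\xi(G)=\Z$, and say that $f$ \emph{represents} $\xi$. There are three coefficient rings
$$\La=\Z[G]\ \longrightarrow\ \Sigma^{-1}\La\ \longrightarrow\ \wh\La .$$
The \emph{Novikov ring} $\wh\La$ consists of the series $x=\sum n_gg$ with finitely many nonzero terms in each set $\{\xi\le\kappa\}$. Write $\nu(x)=\min\{\xi(g):n_g\ne0\}$, and for a matrix take the minimum over the entries. A matrix is \emph{positive} if $\nu>0$. The middle ring is the Cohn localization \cite{C} inverting the set $\Sigma$ of square matrices $1-a$ over $\La$ with $a$ positive. The \emph{completion} of a chain complex $P$ over $\La$ or $\Sigma^{-1}\La$ is the induced $\wh\La$-module complex $\wh P$.

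Let $\GT(\omega)$, or $\GT(f)$, be the set of gradients satisfying the Morse--Smale transversality condition. For $v\in\GT(\omega)$ the Novikov complex $C^{Nov}(M,\omega,v)$ is free over $\wh\La$ on the zeros of $\omega$. Its differential counts the downward flow lines between zeros of consecutive index, which we call the \emph{rigid} flow lines. It is chain equivalent to the completion of the cellular chain complex $C(\wt M)$ (Novikov \cite{N}, Pajitnov \cite{P1}, Latour \cite{L}; see also Sch\"utz \cite{S}).

Farber and Ranicki \cite{FR} associated to $f:M\to S^1$ a complex over $\Sigma^{-1}\La$ with one generator for each critical point, and Farber \cite{F} did the same for closed 1-forms. The Isomorphism Theorem of Ranicki \cite[6.10]{R} identifies the completion of the complex of \cite{FR} with $C^{Nov}(M,f,v)$; see also Cornea and Ranicki \cite{CR}. On the geometric side, Pajitnov \cite{P2,P3} proved that the coefficients are rational for $C^0$-generic gradients, and that the number of rigid flow lines grows at most exponentially for a $C^0$-dense set of gradients. Particular gradients with infinite series as coefficients are constructed in \cite{P2,P4,LM}. These results leave open whether the localization, or the infinitude of flow lines, is ever forced.

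Let $\cS\subset\La$ be the set of $1\times1$ matrices in $\Sigma$. We say that $(G,\xi)$ satisfies the \emph{Ore condition} if $\cS x\cap\La s\ne\emptyset$ for all $x\in\La$ and $s\in\cS$.

\begin{stmt}{Polynomial Isomorphism Theorem 6.1}
Suppose that $(G,\xi)$ satisfies the Ore condition, as it does for every $\xi$ if $G$ is virtually polycyclic. For every $v\in\GT(\omega)$ there is a based f.g.\ free $\La$-module chain complex $P$ with an isomorphism
$$\wh P\ \cong\ C^{Nov}(M,\omega,v)$$
whose matrix is as close to the identity as desired. There is also a $\La$-module chain map $P\to C(\wt M)$ whose completion is a chain equivalence.
\end{stmt}

For abelian $G$ this amounts to clearing denominators. In general the hypothesis is best possible, at least for circle-valued functions.

\begin{stmt}{Converse Theorem 6.2}
Let $G$ be finitely presented and $\xi:G\to\Z$ onto. The conclusion of 6.1 holds for all Morse functions representing $\xi$ on closed manifolds with fundamental group $G$ if and only if $(G,\xi)$ satisfies the Ore condition. In that case $G$ is amenable.
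\end{stmt}

A polynomial coefficient could still result from the cancellation of infinitely many flow lines. Away from the extreme indices the flow lines themselves can be removed.

\begin{stmt}{Finiteness Theorem 6.3}
Let $\pi_1(M)$ be virtually polycyclic, and let $f:M\to S^1$ be a Morse function with all indices in $[3,m-3]$. Then some $v\in\GT(f)$ has only finitely many rigid flow lines.
\end{stmt}

The hypothesis on the indices cannot be omitted, even if $\pi_1(M)=\Z$ (Example 6.5). Nor can the hypothesis on the group. A group is \emph{large} if a subgroup of finite index maps onto a nonabelian free group. Let $\mathcal F_j(f,v)$ be the number of rigid flow lines along which $\wt f$ drops by at most $j$.

\begin{stmt}{Growth Theorem 6.4}
Let $G$ be finitely presented and large, and $\xi:G\to\Z$ onto. There is a constant $c$ such that for any $c'\ge c$ and $\Theta>1$ there is a closed manifold $M$ with fundamental group $G$ and the following properties.

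{\rm (i)} $\xi$ is represented by a Morse function with $c$ critical points.

{\rm (ii)} Let $f$ be any Morse function representing $\xi$ with at most $c'$ critical points, and let $v\in\GT(f)$. Then $C^{Nov}(M,f,v)$ is not isomorphic to the completion of any f.g.\ free $\La$-module complex, and
$$\limsup_{j\to\infty}\mathcal F_j(f,v)^{1/j}\ \ge\ \Theta .$$
\end{stmt}

The algebra needed for 6.1 is in \S1 and \S2. In \S3 we construct the gradient of 6.3. The manifolds for 6.2 and 6.4 are built in \S4, and \S5 gives the obstruction used in 6.4. The four theorems are proved in \S6.

Here is the idea in the simplest case. Let $G=\Z=\langle z\rangle$, and suppose that there is just one critical point $p$ of index $i+1$ and one $q$ of index $i$, with
$$dp=\big(a+zb(1-zh)^{-1}c\big)q\qquad(a,b,c,h\in\Z).$$
Replacing the basis element $p$ by $(1-zh)p$ makes the coefficient a polynomial. Geometrically, the unstable manifold of $p$ meets the successive lifts of a level set in the homology classes $c,hc,h^2c,\dots$. Sliding it over the translate $zp$ changes the second class by any multiple of $c$, so the sequence can be changed to $c,0$. The Whitney trick then moves the second intersection into a region from which no flow line reaches $q$. In contrast, the denominator in
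$$x_0-x_2\,(z+z^{-1}-\ell+x_1)^{-1}x_2$$
cannot be cleared if the $x_j$ are free noncommuting variables. We shall detect this by substituting large matrices for the $x_j$, and continuing analytically from $z=0$ to a zero of $z+z^{-1}-\ell$.

\section{The Ore condition}

Let $G$ be a group, $\xi:G\to\R$ a homomorphism, and $H=\ker\xi$. Chain complexes consist of left modules, and matrices act on row vectors. Two matrices over $\wh\La$ are close if $\nu$ of their difference is large. Thus $\La$ is dense in $\wh\La$.

Part (i) of the following is a version of a result of Sheiham, and the proof follows \cite[4.1]{R}.

\begin{stmt}{Proposition 1.1}
{\rm (i)} A square matrix over $\Sigma^{-1}\La$ which becomes invertible over $\wh\La$ is invertible.

{\rm (ii)} If the Ore condition holds then $\Sigma^{-1}\La=\cS^{-1}\La\subset\wh\La$. For finitely many $x_j\in\cS^{-1}\La$ there is $s\in\cS$, arbitrarily close to $1$, with all $sx_j\in\La$.
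\end{stmt}

\begin{proof}
(i) Every matrix over $\Sigma^{-1}\La$ can be written as $b\sigma^{-1}c$, with $b,c,\sigma$ matrices over $\La$ and $\sigma$ invertible over $\Sigma^{-1}\La$ (see \cite[\S4]{R}). Over either ring it is invertible if and only if $\theta=\left(\begin{smallmatrix}0&-b\\c&\sigma\end{smallmatrix}\right)$ is. If $\theta$ is invertible over $\wh\La$, approximate its inverse by a matrix $\theta'$ over $\La$. Then $\theta\theta'$ and $\theta'\theta$ belong to $\Sigma$.

(ii) The elements of $\cS$ are units of $\wh\La$, so the Ore localization $\cS^{-1}\La$ is a subring of $\wh\La$. If $s^{-1}x-1$ is positive then $x\in\cS$, so $s^{-1}x$ is a unit of $\cS^{-1}\La$. Gaussian elimination therefore inverts every matrix in $\Sigma$, and the two localizations have the same universal property. A common left denominator $1-a$ of the $x_j$ can be replaced by $1-a^k$ for any $k\ge1$.
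\end{proof}

\begin{stmt}{Proposition 1.2}
If $G$ is virtually polycyclic then $(G,\xi)$ satisfies the Ore condition for every $\xi$.
\end{stmt}

\begin{proof}
We use a Rees ring, as in the proof of the Artin--Rees lemma. Let $x\in\La$ and $s=1-a\in\cS$, and let $g_1,\dots,g_r$ be the support of $a$. Let $\tau$ be a central indeterminate, and let
$$\mathcal R=\bigoplus_{k\ge0}\mathcal R_k\tau^k\subset\La[\tau]$$
be the subring generated by $\Z[H]$ and the $g_l\tau$. The elements of $\mathcal R_k$ are positive for $k>0$. As $G/H$ is abelian, conjugation by any $g\in G$ preserves each of the subrings generated by $\Z[H],g_1\tau,\dots,g_l\tau$. Each of these is therefore a quotient of a skew polynomial extension of the preceding one. The ring $\Z[H]$ is Noetherian (Hall \cite{H}), so $\mathcal R$ is Noetherian by the Hilbert basis theorem.

The elements $xa^k\tau^k$ lie in the f.g.\ left module $\sum g\mathcal R=\sum\mathcal Rg$, where $g$ runs over the support of $x$. So one of them is an $\mathcal R$-linear combination of its predecessors. Comparing coefficients of $\tau^k$ gives
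$$xa^k=\sum_{j<k}b_jxa^j,\qquad b_j\in\mathcal R_{k-j}.$$
Since $xa^j\equiv x$ modulo $\La s$, we have $(1-\sum b_j)x\in\La s$.
\end{proof}

\begin{stmt}{Proposition 1.3}
Suppose that $\xi(G)=\Z$, and let $\xi(t)=1$.

{\rm (i)} The Ore condition holds if and only if for every $r\times r$ matrix $B$ and every row $x$ of length $r$ over $\Z[H]$ there is $s\in\cS$ with $sx\in\La^r(1-Bt)$.

{\rm (ii)} The Ore condition implies that $G$ is amenable.
\end{stmt}

\begin{proof}
(i) For necessity apply 1.1 (ii) to $x(1-Bt)^{-1}$. For sufficiency let $s=1-\sum_{j=1}^rb_jt^j\in\cS$, with $b_j\in\Z[H]$. We must show that every element of $\La/\La s$ is annihilated by a member of $\cS$. This module is presented by generators $e_0,\dots,e_{r-1}$ and relations
$$e_j=te_{j-1}\quad(0<j<r),\qquad e_0=\sum b_jte_{j-1}.$$
These have the form $e=Bte$. So the subgroups $t^k\Z[H]^re$ increase with $k$, and their union is the module. By hypothesis each element of $\Z[H]^re$ is annihilated by a member of $\cS$, and $t$ normalizes $\cS$.

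(ii) If $G$ is not amenable then neither is $H$. By the theorem of Bartholdi \cite{B}, in the form given by Kropholler and Lorensen \cite{KL}, there is then an injective module morphism $\Z[H]^{r+1}\to\Z[H]^r$ for some $r$. Write it as $(y,s)\mapsto yB+sx$. Under the Ore condition, 1.1 (ii) gives $s\in\cS$ and $y\in\La^r$ with $sxt=y(1-Bt)$, that is
$$y=(yB+sx)t.$$
The nonzero homogeneous part $(y_k,s_k)$ of $(y,s)$ of highest $\xi$-degree $k$ satisfies $y_kB+s_kx=0$. Multiplying by $t^{-k}$ contradicts injectivity.
\end{proof}

\section{Descent of chain complexes}

In this section either $R=\Sigma^{-1}\La$, or else $R=\La$ and the Ore condition holds. Complexes are based f.g.\ free, and are concentrated in finitely many degrees $\ge0$.

\begin{stmt}{Proposition 2.1}
Let $E:E_i\to\dots\to E_0$ be an $R$-module complex with $H_j(\wh E)=0$ for $j<i$. The image of the cycles of $E_i$ is dense in the cycles of $\wh E_i$.
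\end{stmt}

\begin{proof}
First let $R=\Sigma^{-1}\La$. Choose $\Gamma:\wh E_j\to\wh E_{j+1}$ with $d\Gamma+\Gamma d=1$ for $j<i$, and approximate $\Gamma$ by morphisms $\Gamma'$ with entries in $\La$. The morphisms
$$\sigma=d\Gamma'+\Gamma'd:E_j\to E_j\qquad(j<i)$$
commute with $d$. Their completions are close to $1$, so they are automorphisms by 1.1 (i). The endomorphism $\pi=1-\Gamma'\sigma^{-1}d$ of $E_i$ has $d\pi=0$, and its completion fixes every cycle. So if $y'\in\La^{\rank E_i}$ is close to a cycle $y\in\wh E_i$, then $\pi(y')$ is a cycle close to $y$.

If $R=\La$, apply this to $\Sigma^{-1}E$, and multiply $\pi(y')$ by a denominator close to $1$, as given by 1.1 (ii).
\end{proof}

\begin{stmt}{Proposition 2.2}
Let $C$ be an $R$-module complex, and $\mathcal N$ a $\wh\La$-module complex chain equivalent to $\wh C$. For every $\kappa>0$ there are an $R$-module complex $P$ with the same ranks as $\mathcal N$, an isomorphism $I:\wh P\to\mathcal N$ with $\nu(I-1)>\kappa$, and a chain map $P\to C$ whose completion is a chain equivalence.
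\end{stmt}

\begin{proof}
Let $\mathcal E$ be the algebraic mapping cone of a chain equivalence $\mathcal N\to\wh C$, with $\mathcal E_j=\wh C_j\oplus\mathcal N_{j-1}$. Let $\Gamma$ be a contraction of $\mathcal E$. We change the basis elements which come from $\mathcal N$, one degree at a time.

Suppose that in degrees $\le i$ the based complex $\mathcal E$ has been identified with the completion of an $R$-module complex $E$ containing $C$ as a based subcomplex. For $i=0$ there is nothing to do. For each basis element $e$ of $\mathcal N_i\subset\mathcal E_{i+1}$, use 2.1 to choose a cycle $y_e\in E_i$ whose image $\wh y_e$ is close to $de$. Put
$$e'=e+\Gamma(\wh y_e-de).$$
Then $e'$ is close to $e$, and $de'=\wh y_e$. The $e'$ and the basis of $\wh C_{i+1}$ form a basis of $\mathcal E_{i+1}$. Extend $E$ to degree $i+1$ by the differential of $C$ and by $e'\mapsto y_e$.

At the end $E$ is a based extension of $C$, so it is the mapping cone of a chain map $P\to C$, with $P_i=E_{i+1}/C_{i+1}$. The completion of this map is a chain equivalence, since $\wh E\cong\mathcal E$ is contractible. Define $I$ by sending $e'$ to its image in $\mathcal E_{i+1}/\wh C_{i+1}=\mathcal N_i$.
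\end{proof}

\section{Connections across a fundamental domain}

In this section $f:M\to S^1$ satisfies the hypotheses of the Finiteness Theorem. We record the flow by means of a handle decomposition of a level set, as in Pajitnov \cite{P3} and Shub and Sullivan \cite{SS}. Sliding an unstable manifold over its own translates goes back to Latour \cite{L}. The point here is to choose finitely many slides which stop the whole infinite sequence of flow lines. For the standard handle operations and the Whitney trick see \cite{K,M}.

Let $0$ be a regular value, and $N=f^{-1}(0)$. The infinite cyclic cover is obtained from $N\times I$ by attaching handles of index $\ge3$ on both sides. So $N$ is connected and $\pi_1(N)=H$. Fix a gradient in $\GT(f)$, and remove from $M$ a thin collar $f^{-1}(-\delta,\delta)$. This leaves a cobordism $W$ with top $N^+$ and bottom $N^-$, both identified with $N$ by the flow through the collar.

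Let $\phi$ be a diffeomorphism of $N$ isotopic to the identity. We can \emph{insert $\phi$ at the top}, altering the gradient in a thin strip near $N^+$ so that the flow line from $x$ continues as the old flow line from $\phi(x)$ \cite[4.7]{M}. We can also \emph{insert $\phi$ at the bottom}, so that the flow line which ended at $x$ ends at $\phi(x)$. All our gradients $v$ on $W$ arise by such insertions. Hence they are Morse--Smale on $W$, and the index drops along flow lines between critical points.

Let $\psi:N\to\R$ be a self-indexing Morse function, with gradient $w$.

\begin{para}{Definition 3.1}
A \emph{source of degree $j$} is a critical point of $\psi$ of index $j$, or a critical point of $f$ of index $j+1$. A \emph{target of degree $j$} is a critical point of $\psi$ or of $f$ of index $j$.

A \emph{connection} $a\to b$ from a source to a target is a flow line of $v$ in $W$ as follows. It starts at $a$ if $a$ is a critical point of $f$, and otherwise in $W^u(a,w)\subset N^+$. It ends at $b$ if $b$ is a critical point of $f$, and otherwise in $W^s(b,w)\subset N^-$.

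Condition $(*_j)$ on $(v,\psi,w)$ has two parts:

(a) no source of degree $j$ is connected to a target of degree $>j$;

(b) if $j\ge3$, there is no infinite chain $p\to x_1\to x_2\to\cdots$ with $p$ a critical point of $f$ of index $j+1$ and the $x_l$ critical points of $\psi$ of index $j$.
\end{para}

\begin{stmt}{Proposition 3.2}
If $(*_j)$ holds for all $j\le m-4$, then some $v'\in\GT(f)$ has finitely many rigid flow lines.
\end{stmt}

\begin{proof}
Define a \emph{broken connection} by allowing broken flow lines in $N^+$, $W$ and $N^-$. The index drops along the flow lines of $w$, and the degree of a critical point of $f$ is smaller as a source than as a target. So by (a), a broken connection from a source $a$ of degree $\le m-4$ to a target $b$ has $\deg b\le\deg a$, with equality only if it is unbroken.

Define an \emph{$\epsilon$-connection} by relaxing 3.1 in three ways. The orbits of $w$ are replaced by orbit segments of any duration, starting within $\epsilon$ of $a$ or ending within $\epsilon$ of $b$. Jumps of length $\le\epsilon$ are allowed between these and the flow line in $W$. Finally, $v$ may be replaced by a gradient which is $\epsilon$-close in $C^1$ and equal to $v$ near the critical points. By compactness of the spaces of broken flow lines, there is $\epsilon>0$ such that every pair joined by an $\epsilon$-connection is joined by a broken connection.

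Choose $\tau$ so that every orbit segment of $w$ of duration $\tau$ passes within $\epsilon$ of a critical point. Extend $v$ over the removed collar so that the passage from $N^-$ to $N^+$ is the time $\tau$ map of the downward flow of $w$. By the Kupka--Smale theorem we can perturb the result, away from the critical points, to $v'\in\GT(f)$. Take the perturbation so small that the field on $W$ and the passage map change by less than $\epsilon$.

Consider a flow line of $v'$ from $p$ of index $j+1$ to $q$ of index $j$, so that $3\le j\le m-4$. Suppose that it crosses the collar $k$ times. Each crossing gives a critical point $x_l$ of $\psi$, and consecutive terms of $p,x_1,\dots,x_k,q$ are joined by $\epsilon$-connections. The degrees are nonincreasing, and begin and end with $j$. So they all equal $j$, and $p\to x_1\to\dots\to x_k$. By (b) the $x_l$ are distinct, which bounds $k$. For each $k$ there are only finitely many rigid flow lines, since $v'\in\GT(f)$.
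\end{proof}

For the next proposition let $3\le i\le m-4$, and suppose given:
\begin{itemize}
\item a compact codimension $0$ submanifold $T\subset N$;
\item a compact set $Z\subset\Int T$, a finite union of submanifolds of dimension $<i$;
\item a compact set $Y\subset N\setminus T$, the disjoint union of a submanifold $Y_0$ of codimension $i+1$ and a compact finite union of submanifolds of higher codimension;
\item finitely many disjoint nonempty oriented $i$-dimensional submanifolds $U_a$, closed in $N\setminus Z$, each with a lift to the universal cover $\wt N$.
\end{itemize}
Tildes on subsets denote inverse images. As $U_a\setminus\Int T$ is compact, there is a class $[U_a]\in H_i(\wt N,\wt T)$.

\begin{stmt}{Proposition 3.3}
The morphism $\iota:H_i(\wt N\setminus\wt Y,\wt T)\to H_i(\wt N,\wt T)$ is onto. Given classes $\eta_a$ with $\iota(\eta_a)=[U_a]$, there is an isotopy of $N$ fixing $Z$ after which each $U_a$ misses $Y$ and represents $\eta_a$.
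\end{stmt}

\begin{proof}
By general position $H_i(\wt N,\wt N\setminus\wt Y)=0$, and $H_{i+1}(\wt N,\wt N\setminus\wt Y)$ is generated by small normal discs of $\wt Y_0$. So $\iota$ is onto, with kernel generated by the meridian spheres of $\wt Y_0$.

A small isotopy fixing $Z$ moves the $U_a$ off $Y$. It remains to add a given meridian to the class of a given $U_a$. Join the lift of $U_a$ to the centre of the meridian by an arc. We may assume that its projection is embedded, with interior missing $Z\cup Y\cup\bigcup U_b$, since this set has codimension $\ge3$. Push a small disc of $U_a$ along the arc and across $Y_0$, by an isotopy supported near the arc. The track of the disc meets $Y$ transversely in one point. Either sign can be obtained, by turning the disc along the arc. The other $U_b$ do not move.
\end{proof}

\begin{stmt}{Proposition 3.4}
There exist $v,\psi,w$ satisfying $(*_j)$ for all $j\le m-4$.
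\end{stmt}

\begin{proof}
Let $0\le i\le m-4$, and assume $(*_j)$ for $j<i$. Consider the following sets.
\begin{itemize}
\item $K\subset N^+$ is the union of the $W^u(x,w)$ with $x$ of index $<i$.
\item $Z\subset N^-$ is the set of ends of the flow lines from $K$ and from the critical points of $f$ of index $\le i$.
\item $Y^+\subset N^+$ is the set of points flowing to critical points of $f$ of index $>i$.
\item $Y^-\subset N^-$ is the union of the $W^s(y,w)$ with $y$ of index $>i$.
\end{itemize}
They are compact, by (a) and the compactness of broken flow lines. The sets $K,Z$ have dimension $<i$, and $Y^\pm$ have codimension $>i$. By (a), $K\cap Y^+=Z\cap Y^-=\emptyset$.

An insertion at the top which fixes $K$, or at the bottom which fixes $Z$, does not affect $(*_j)$ for $j<i$. By general position such insertions move the $i$-cells of $w$ off $Y^+$, and then the ends of the flow lines from the sources of degree $i$ off $Y^-$. This gives part (a) of $(*_i)$, and completes the step if $i\le2$. From now on $i\ge3$.

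\smallskip
\emph{Step 1: a trapping region.} Let $T=\psi^{-1}(-\infty,i-\frac12]$. Insert at both ends the downward flow of $w$ for a long time. This does not change which pairs are connected. We claim that it achieves the following.

\smallskip
$(\dagger)$ A broken flow line from $T\subset N^+$ meets no critical point of index $\ge i$. A broken flow line from $T$, or from a critical point of index $\le i$, can meet $N^-$ only in $\Int T$.
\smallskip

Indeed, let $Y'\subset N^-$ be the compact union of the $W^s(y,w)$ with $y$ of index $\ge i$. Before the insertion, (a) and compactness give a compact neighbourhood $K'$ of $K$ from which no broken flow line reaches $Y'$ or a critical point of index $\ge i$. The ends of the broken flow lines from $K'$ and from the critical points of index $\le i$ form a compact set disjoint from $Y'$. After a long time the flow of $w$ carries this set into $\Int T$, and carries $T$ into $K'$. This proves $(\dagger)$. From now on $Z$ and $Y^+$ refer to the new gradient.

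\smallskip
\emph{Step 2: the homology of the flow.} Put
$$\cH=H_i(\wt N,\wt T),\qquad \cH'=H_i(\wt N\setminus\wt Y^+,\wt T).$$
The $\Z[H]$-module $\cH$ is generated by the finitely many $i$-cells of $w$, and $\iota:\cH'\to\cH$ is onto by 3.3.

Let $O\subset N^+$ be the open set of points whose flow lines cross $W$, and let $Q\subset O$ be the set of those which end outside $\Int T$. Then $Q\cap T=\emptyset$ by $(\dagger)$. Moreover $Q$ is closed in $N^+\setminus Y^+$. For a flow line starting outside $Y^+$ can break only at critical points of index $\le i$, and if it does so it ends in $\Int T$. Inclusion, excision and the flow now define
$$\Phi:\cH'\to H_i\big(\wt N\setminus\wt Y^+,\wt N\setminus(\wt Y^+\cup\wt Q)\big)\cong H_i(\wt O,\wt O\setminus\wt Q)\to\cH .$$
Here the two ends of $\wt W$ are identified by a covering translation. So $\Phi(b\eta)=\alpha(b)\Phi(\eta)$ for an automorphism $\alpha$ of $\Z[H]$.

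For a source $a$ of degree $i$, let $U_a\subset N^-$ be the set of ends of the flow lines from $a$, or from $W^u(a,w)$. We record two facts.

First, suppose that an $i$-cell, possibly moved by an isotopy fixing $K$, misses $Y^+$ and represents $\eta\in\cH'$. Its image under the flow is closed in $N\setminus Z$, and represents $\Phi(\eta)$. This follows from the definition of $\Phi$ and the naturality of fundamental classes.

Second, let $p$ be a critical point of $f$ of index $i+1$. Then $U_p$ is closed in $N\setminus Z$, and
$$[U_p]\in\Phi(\ker\iota).\tag{1}$$
To see this, take a flow line from $N^+$ to $p$; one exists because there are no critical points of index $m$. A small meridian of $Y^+$ at its initial point represents an element of $\ker\iota$. In a level just below $p$, the image of the meridian lies in a small neighbourhood of the descending sphere of $p$, and is homotopic to that sphere there. This neighbourhood misses the stable manifolds of the critical points of index $>i$. The construction of $\Phi$, applied from this level downwards, therefore gives the same class for the meridian and for the descending sphere.

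Call a sequence $u_0,u_1,\dots$ in $\cH$ a \emph{string} if for each consecutive pair there is $\eta_j\in\cH'$ with $\iota(\eta_j)=u_j$ and $\Phi(\eta_j)=u_{j+1}$. Strings can be added, and $(\alpha^j(b)u_j)_j$ is a string whenever $(u_j)_j$ is. Since $\iota$ is onto, there is an infinite string with $u_0=[U_p]$. By (1) it remains a string on putting $u_j=0$ for $j<0$. Since $\Z[H]$ is Noetherian, for some $k\ge1$ there is a relation $u_k=\sum_{l=1}^kb_lu_{k-l}$. Then
$$u_{p,j}=u_j-\sum_{l=1}^k\alpha^{j-k}(b_l)\,u_{j-l}\qquad(0\le j\le k)$$
is a string with $u_{p,0}=[U_p]$ and $u_{p,k}=0$. Do this for each $p$, writing $k=k(p)$, and let $\eta_{p,j}\in\cH'$ be the associated classes.

\smallskip
\emph{Step 3: new handles.} For each $p$ and $0\le j<k(p)$, introduce into $\psi$ a cancelling pair of indices $i,i+1$ outside $T$. Let $x_{p,j}$ be the new critical point of index $i$. Slide its handle over the old $i$-handles until its cell represents $u_{p,j}\in\cH$. This is possible because the old cells generate $\cH$, and because $\partial T$ is connected with fundamental group $H$, as $3\le i\le m-4$. Keep $\psi$ self-indexing. The pair $(\psi,w)$ is unchanged on $T\supset K\cup Z$, so $(*_j)$ still holds for $j<i$. The set $Y^-$ now refers to the new $w$.

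Apply 3.3 to the $i$-cells of $w$, with $K,Y^+$ in place of $Z,Y$. Afterwards all these cells miss $Y^+$, and the cell of $x_{p,j}$ represents $\eta_{p,j}$. A further small isotopy fixing $K$ makes the cells transverse to all the stable manifolds of $v$. Insert the resulting diffeomorphism at the top. We now have
$$[U_p]=u_{p,0},\qquad [U_{x_{p,j}}]=u_{p,j+1}.\tag{2}$$
The $U_a$ are disjoint submanifolds, closed in $N\setminus Z$, with orientations and lifts. Each is diffeomorphic to the complement, in an $i$-cell or an $i$-sphere, of its intersection with the stable manifolds. This intersection has codimension $\ge3$, so each $U_a$ is nonempty and connected.

\smallskip
\emph{Step 4: removing connections.} The module $H_i(\wt N\setminus\wt Y^-,\wt T)$ is free on the critical points $y$ of $\psi$ of index $i$. The coordinates are the $\Z[H]$-valued intersection numbers with the cells $W^s(y,w)$. By (2) and 3.3, there is an isotopy fixing $Z$ which moves all the $U_a$ off $Y^-$, and after which their classes in this free module are
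$$U_p\mapsto x_{p,0},\qquad U_{x_{p,j}}\mapsto x_{p,j+1}\quad(j<k(p)-1),\qquad U_{x_{p,k(p)-1}}\mapsto0 .$$
We may assume that the $U_a$ meet the $W^s(y,w)$ transversely, in finitely many points.

Suppose that $U_a$ meets $W^s(y,w)$ although their intersection number is zero. Then two intersection points have the same group element and opposite signs. Both manifolds are connected, so there is a null-homotopic Whitney circle through these two points and no other intersection point. The compact sets $Z\cup\bigcup U_b$ and $Y^-\cup\bigcup W^s(y',w)$ have codimension $\ge3$ in $N$, and $\dim N\ge6$. So there is a Whitney disc whose interior misses both. The Whitney isotopy removes the two points, creates no others, and fixes $Z$. Repeat this as often as possible, and insert the total isotopy of this step at the bottom.

Part (a) of $(*_i)$ now holds. Among the critical points of $\psi$ of index $i$, the point $p$ is connected only to $x_{p,0}$, each $x_{p,j}$ only to $x_{p,j+1}$, and $x_{p,k(p)-1}$ to none. This is part (b).
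\end{proof}

\section{Surgery along a closed transversal}

Let $G$ be finitely presented and $\xi:G\to\Z$ onto. Fix $t\in G$ with $\xi(t)>0$, a morphism $F\to H$ from a f.g.\ free group, and $m\ge13$.

\begin{para}{Terminology 4.1}
A \emph{base} is a closed $m$-manifold $M_0$ with fundamental group $G$, together with a Morse function $f_0$ representing $\xi$, such that:
\begin{itemize}
\item no index of $f_0$ lies in $[5,m-5]$;
\item the morphism $F\to H$ is induced by a wedge of circles embedded in the regular level $f_0^{-1}(0)$;
\item $t$ is represented by an embedded loop $\gamma$ transverse to the levels, meeting the wedge only at the base point.
\end{itemize}
Bases exist. In a closed orientable 4-manifold with fundamental group $G$, embed a wedge of circles representing $t$ and the generators of $F$. Define the function near the wedge as required, and extend it to a Morse function representing $\xi$. Then multiply by $S^{m-4}$ and add a height function.
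\end{para}

We use the following \emph{surgery over an interval}. Suppose that $[a,b]\times S^{j-1}\times D^{m-j}$ is embedded in a manifold so that the Morse function restricts to the first coordinate. Attach the $j$-handle $[a,b]\times D^j\times D^{m-j}$ to a collar of the manifold, and extend the function by the first coordinate. After rounding corners, the new boundary has a Morse function with two more critical points, of index $j$ at $a$ and of index $m-j$ at $b$. The levels in between are changed by surgery on $S^{j-1}$.

\begin{stmt}{Proposition 4.2}
Let $(M_0,f_0)$ be a base, and let $B,B'$ be $r'\times r$ matrices over $\Z[F]$. Suppose that they contain square submatrices of sizes $k,k'$ respectively which, after reordering, are triangular with diagonal entries $\pm1$. There is a closed $m$-manifold $M$ with fundamental group $G$, and a Morse function $f$ representing $\xi$, such that:

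{\rm (i)} $f$ has the critical points of $f_0$, together with $r-k$, $r'-k$, $r'-k'$, $r-k'$ further ones of indices $5$, $6$, $m-6$, $m-5$ respectively;

{\rm (ii)} if $D$ is the complex $B+B't:\La^{r'}\to\La^r$ in degrees $6$ and $5$, there is a chain map $C(\wt M)\to C(\wt M_0)\oplus D$ which induces isomorphisms in homology in degrees $\le6$, with any coefficients.
\end{stmt}

\begin{proof}
Let $J$ be a regular neighbourhood of the wedge in its level, so that $\pi_1(J)=F$. Take a product neighbourhood $J\times[-2\delta,2\delta]$. Choose $r$ disjoint arcs close to $\gamma$, transverse to the levels. Each starts in $J\times\{-\delta\}$, runs upwards once round $\gamma$, and ends in $J\times\{\delta\}$, so it crosses $J$ twice. In a thin tube about each arc perform surgery over the whole interval on a standard $S^4\times D^{m-5}$.

The trace of these surgeries is homotopy equivalent to the wedge of $M_0$ and $r$ spheres $e_1,\dots,e_r$ of dimension $5$. The piece $J$ of the level has become
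$$J'=J\ \#\ 2r\,(S^5\times S^{m-6}).$$
Its $2r$ obvious 5-spheres represent $e_l$ (at the beginnings of the arcs) and $te_l$ (at the ends). Framed band sums of parallel copies, along loops in $J$, give disjoint framed 5-spheres in $J'$ representing the rows of $B+B't$. Perform surgery on these over $[-\delta/2,\delta/2]$. Let $M$ be the result, and $X$ the total trace.

The manifold $X$ is obtained from $M_0$ by attaching handles of indices $5,6$, and from $M$ by attaching handles of indices $m-5,m-4\ge8$. So all three have fundamental group $G$. Up to homotopy the 6-cells are attached to the wedge of a graph and the spheres $e_l$. Hence $C(\wt X)\simeq C(\wt M_0)\oplus D$, and the inclusion $M\to X$ gives (ii).

The part of $M$ corresponding to $J\times[-2\delta,0]$ is a relative cobordism with fundamental group $F$. It has $r$ handles of index $5$ and $r'$ of index $6$, with incidence matrix $B$. Cancel $k$ pairs in succession along the diagonal of the triangular submatrix. The part corresponding to $J\times[0,2\delta]$, turned upside down, has the same description with $B'$ in place of $B$. Cancel $k'$ pairs there. This gives (i).
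\end{proof}

\section{A cyclic pencil}

For $n\ge2$ consider the $n\times n$ matrix
$$L(x_0,x_1,x_2)=\begin{pmatrix}x_0&x_2&&\\&x_1&\ddots&\\&&\ddots&x_2\\x_2&&&x_1\end{pmatrix}=A_0x_0+A_1x_1+A_2x_2 .$$
Here $A_0$ is a diagonal matrix unit, $A_1=1-A_0$, and $A_2$ is a cyclic permutation matrix. They generate the algebra $M_n(\C)$. Helton, Klep and Vol\v ci\v c \cite{HKV} proved that an irreducible monic pencil has irreducible determinant on large matrices, and applied this to noncommutative factorization. We need a similar fact for a locus of higher corank.

\begin{stmt}{Proposition 5.1}
For $k>n^4$ the variety $\{x\in M_k(\C)^3:\corank L(x)\ge n\}$ is irreducible.
\end{stmt}

\begin{proof}
A kernel vector of $L(x)$ is a $k\times n$ matrix $y$ with $\sum x_lyA_l^{T}=0$. Place $n$ of them side by side in a $k\times n^2$ matrix $y=(y_1,\dots,y_n)$, and let $A'_l$ be the block sum of $n$ copies of $A_l^T$. Our variety is the image of
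$$\mathcal I=\Big\{(x,y):\sum x_lyA'_l=0,\ \ y_1,\dots,y_n\text{ linearly independent}\Big\}.$$
There are $kn^2$ equations in $3k^2+kn^2$ variables. So every component of $\mathcal I$ has dimension $\ge3k^2$.

Let $K=\ker y\subset\C^{n^2}$ and $K'=\bigcap_l(A'_l)^{-1}K$, of dimensions $j$ and $j'$. Then $K'\subset K$, since $A'_0+A'_1=1$. For fixed $y$, the solutions $x$ form a vector space of dimension $3k^2-k(n^2-j')$. The matrices $y$ with $\dim K=j$ form a variety of dimension $(n^2-j)(k+j)$. So the part of $\mathcal I$ with given $j,j'$ has dimension at most
$$3k^2-k(j-j')+j(n^2-j).$$

Suppose that $K'=K\ne0$. Then $K$ is a nonzero $M_n(\C)$-submodule of $(\C^n)^n$, so it contains $\{(c_1u,\dots,c_nu):u\in\C^n\}$ for some $c\ne0$. This gives $\sum c_ly_l=0$, which is excluded. Hence $j>0$ implies $j'<j$, and the corresponding part has dimension $<3k^2$. The part with $j=0$ is therefore dense in $\mathcal I$. It is a vector bundle over an open subset of an affine space, so it is irreducible.
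\end{proof}

\begin{para}{Terminology 5.2}
Let $G$ be finitely generated, with word length $|g|$, and let $\xi(G)=\Z$. Suppose given a subgroup $G_0$ of finite index, a morphism $\phi:G_0\to F_3$ to the free group of rank $3$, elements $g_0,g_1,g_2\in G_0\cap H$ mapping to a basis, and $t\in\ker\phi$ with $e=\xi(t)>0$. For an integer $\ell\ge3$ put
$$L_{n,\ell}=L(g_0-1,\ t+t^{-1}-\ell+g_1-1,\ g_2-1)\in M_n(\La).$$
Let $\lambda\in(0,1)$ be the zero of $\mu(z)=z^e+z^{-e}-\ell$ in that interval. It is simple, and there are no zeros with $|z|<\lambda$. A series $\sum n_gg\in\wh\La$ \emph{converges beyond $\lambda$} if
$$\sum|n_g|\,\vartheta^{|g|}\rho^{\xi(g)}<\infty\qquad\text{for some }\vartheta>1,\ \rho>\lambda .$$
\end{para}

\begin{stmt}{Proposition 5.3}
Let $C$ be the direct sum of $L_{n,\ell}:\La^n\to\La^n$, in degrees $6$ and $5$, and any f.g.\ free $\La$-module complex. Let $P$ be a based f.g.\ free $\wh\La$-module complex with
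$$\dim H_5(V\otimes P)=\dim H_5(V\otimes\wh C)$$
for every finite-dimensional right representation $V$ of $\wh\La$ over a field. If the entries of the differentials of $P$ converge beyond $\lambda$, then
$$\rank P_5\ \ge\ n/[G:G_0].$$
\end{stmt}

\begin{proof}
Choose $\vartheta,\rho$ which work for all the entries.

For $x=(x_0,x_1,x_2)\in M_k(\C)^3$ let $\|x\|$ be the largest of the three operator norms. If $\|x\|<1$, let $G_0$ act on $\C^k$ through $\phi$, with $g_l$ acting as $1+x_l$. Induce this representation to $G$. There is $\epsilon>0$, independent of $k$, such that for $\|x\|<\epsilon$ each generator of $G$ and its inverse act with norm $\le\vartheta$. Multiply the action of $g$ by $z^{\xi(g)}$, and call the result $V(x,z)$. The differentials of $P$ and $C$ then give holomorphic families of complexes of vector spaces on
$$\Omega_k=\{(x,z):\|x\|<\epsilon,\ 0<|z|<\rho\}.$$
Let $b_P(x,z)$ and $b_C(x,z)$ be the dimensions of their homology in degree $5$. For either function, the set where it is at least a given number is the common zero set of some minors. In particular, in a connected holomorphic family the generic value is the minimum.

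\smallskip
\emph{Comparison at $z=0$.} Let $x(u,z)$ be holomorphic on a connected open set $\mathcal U\subset\C^s\times\C$ containing the origin, on which $\|x\|<\epsilon$ and $|z|<\rho$. We claim that $b_P$ and $b_C$ have the same generic value on this family. Expand at the origin. Each $g\in G$ acts by $z^{\xi(g)}$ times a matrix over $\C[[u,z]]$. This extends $z$-adically to a representation $V$ of $\wh\La$ over the field of fractions. By uniform convergence, the differentials of $V\otimes P$ and $V\otimes\wh C$ are the Laurent expansions of the holomorphic ones. Their ranks are therefore the generic ranks, and the claim follows from the hypothesis.

Taking $x=u$ shows that $b_P$ and $b_C$ have the same minimum $\beta_k\ge0$ on $\Omega_k$.

\smallskip
\emph{The jump locus.} As a $G_0$-module, $V(x,z)$ is the direct sum of $\C^k$ and the summand given by the other cosets. On $\C^k$ the matrix $L_{n,\ell}$ acts as $L(x_0,\mu+x_1,x_2)$, with $\mu=\mu(z)$. So $b_C$ is the corank of this matrix plus the dimension of the homology of another holomorphic family. The corank is generically zero, so the second term has minimum $\beta_k$. Thus
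$$b_C\ge\beta_k+n\quad\text{on}\quad \mathcal Z=\{(x,\mu):\corank L(x_0,\mu+x_1,x_2)\ge n\}.$$

Let $k>n^4$. If $\mu+x_1$ is invertible, the corank equals that of the Schur complement $x_0+\Delta$, where
$$\Delta=x_2\big(-(\mu+x_1)^{-1}x_2\big)^{n-1},\qquad(\mu+x_1)^{-1}=z^e(1-\ell z^e+z^{2e}+z^ex_1)^{-1}.$$
Let $y',y''$ be matrices of sizes $k\times(k-n)$ and $(k-n)\times k$, and consider the family
$$u=(y',y'',x_1,x_2),\qquad x_0=y'y''-\Delta .$$
It is holomorphic, with $\|x\|<\epsilon$, on a connected neighbourhood of $\{u=0,\ |z|<\lambda\}$. For $z\neq 0$ it lies in $\mathcal Z$. By the comparison, $b_P\ge\beta_k+n$ at all these points. A small matrix of corank $\ge n$ is a product $y'y''$ of small matrices. So $b_P\ge\beta_k+n$ on a neighbourhood in $\mathcal Z$ of each point with $x=0$ and $0<|z|<\lambda$.

\smallskip
\emph{Continuation to $z=\lambda$.} Use $\mu$ as a coordinate near $z=\lambda$. For a small $\epsilon'\le\epsilon$, independent of $k$, this identifies
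$$\mathcal B_k=\{(x,\mu):\|x\|<\epsilon',\ |\mu|<\epsilon'\}$$
with an open subset of $\Omega_k$. We have shown that the minors defining $\{b_P\ge\beta_k+n\}$ vanish on a nonempty open subset of $\mathcal Z\cap\mathcal B_k$. Now $\mathcal Z$ is a cone. Restricting to lines through the origin shows that the homogeneous components of these minors vanish on the same open subset. They are polynomials, and $\mathcal Z$ is irreducible by 5.1, so they vanish on $\mathcal Z$. Hence
$$b_P\ge\beta_k+n\quad\text{on all of }\mathcal Z\cap\mathcal B_k .$$

Choose $(x',\mu)\in\mathcal B_{k-1}$ at which $b_P$ takes its generic value $\beta_{k-1}$. Let $x$ be the direct sum of $x'$ and the triple of scalars $(0,-\mu,0)$. The pencil vanishes on the last summand, so $(x,\mu)\in\mathcal Z\cap\mathcal B_k$. Also $V(x,z)$ is the direct sum of $V(x',z)$ and a representation of dimension $[G:G_0]$. Therefore
$$\beta_k+n\ \le\ b_P(x,z)\ \le\ \beta_{k-1}+[G:G_0]\rank P_5 .$$
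This holds for all $k>n^4$. The nonnegative integers $\beta_k$ cannot decrease for ever, so $n\le[G:G_0]\rank P_5$.
\end{proof}

\section{Polynomial Novikov complexes}

\begin{stmt}{Polynomial Isomorphism Theorem 6.1}
Let $\omega$ be a Morse closed 1-form, $v\in\GT(\omega)$ and $\kappa>0$. Suppose that $(G,\xi)$ satisfies the Ore condition, for example that $G$ is virtually polycyclic. There are a based f.g.\ free $\La$-module complex $P$ with one generator for each zero of $\omega$, an isomorphism
$$I:\wh P\to C^{Nov}(M,\omega,v)\qquad\text{with }\nu(I-1)>\kappa,$$
and a $\La$-module chain map $P\to C(\wt M)$ whose completion is a chain equivalence.
\end{stmt}

\begin{proof}
Apply 2.2 with $R=\La$, $C=C(\wt M)$ and $\mathcal N=C^{Nov}(M,\omega,v)$. The virtually polycyclic case is covered by 1.2.
\end{proof}

With $R=\Sigma^{-1}\La$ the same proof needs no hypothesis on $G$. It recovers, for closed 1-forms, the descent to the localization which is the subject of \cite{F,R}.

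\begin{stmt}{Converse Theorem 6.2}
Let $G$ be finitely presented and $\xi:G\to\Z$ onto. Suppose that the Ore condition fails, as it does if $G$ is not amenable. In each dimension $m\ge13$ there is a closed manifold $M$ with fundamental group $G$, and a Morse function $f$ representing $\xi$, with the following property. No free $\La$-module complex $P$ with the ranks of the Novikov complex of $f$ has a chain map $P\to C(\wt M)$ whose completion is a chain equivalence.
\end{stmt}

\begin{proof}
Let $\xi(t)=1$. By 1.3 there are an $r\times r$ matrix $B_0$ and a row $x$ over $\Z[H]$ with $\cS x\cap\La^r(1-B_0t)=\emptyset$. Lift them to $\Z[F]$ for a suitable $F\to H$, and apply 4.2 with
$$B=\begin{pmatrix}1\\x\end{pmatrix},\qquad B'=\begin{pmatrix}-B_0\\0\end{pmatrix},\qquad k=r,\quad k'=0 .$$
The function $f$ has no critical point of index $5$.

Suppose that $P\to C(\wt M)$ exists, so that $P_5=0$. The composite $P\to D$ sends the basis of $P_6$ to cycles $(y_j,s_j)\in\La^r\oplus\La$. By 4.2 (ii) these generate $H_6(\wh D)$ over $\wh\La$. This module of cycles contains $(-x(1-B_0t)^{-1},1)$, so $\sum a_js_j=1$ for some $a_j\in\wh\La$. Approximating the $a_j$ by elements of $\La$ gives a cycle $(y,s)$ of $D$ with $s\in\cS$. Then $sx=-y(1-B_0t)$, a contradiction.
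\end{proof}

Together with 6.1 this gives the statement in the Introduction.

\begin{stmt}{Finiteness Theorem 6.3}
Let $\pi_1(M)$ be virtually polycyclic, and let $f:M\to S^1$ be a Morse function with all indices in $[3,m-3]$. Some $v\in\GT(f)$ has only finitely many rigid flow lines. In particular $C^{Nov}(M,f,v)$ is defined over $\La$ in its geometric basis.
\end{stmt}

\begin{proof}
Combine 3.4 and 3.2.
\end{proof}

\begin{stmt}{Growth Theorem 6.4}
Let $G$ be finitely presented and large, $\xi:G\to\Z$ onto, and $m\ge13$. There is a constant $c$ such that for any $c'\ge c$ and $\Theta>1$ there is a closed $m$-manifold $M$ with fundamental group $G$ and the following properties.

{\rm (i)} $\xi$ is represented by a Morse function with $c$ critical points.

{\rm (ii)} For every Morse function $f$ representing $\xi$ with at most $c'$ critical points, and every $v\in\GT(f)$, the complex $C^{Nov}(M,f,v)$ is not isomorphic to the completion of a f.g.\ free $\La$-module complex, and $\limsup_j\mathcal F_j(f,v)^{1/j}\ge\Theta$.

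If $\xi$ is the projection $F_3\times\Z\to\Z$ one can take $c=4$, with indices $5,6,m-6,m-5$.
\end{stmt}

\begin{proof}
We first find the data of 5.2. Let $\phi':G_0\to F_4$ be a surjection from a subgroup of finite index. Then $\xi$ induces a morphism from $F_4$ to the cyclic group $\xi(G_0)/\xi(\ker\phi')$. By the Euclidean algorithm, $F_4$ has a basis with three members in the kernel. These lift to $g_0,g_1,g_2\in G_0\cap H$. Kill the fourth member to obtain $\phi:G_0\to F_3$. To obtain $t$, multiply an element of $G_0$ with $\xi>0$ by a suitable word in the $g_l$.

Fix a base $(M_0,f_0)$ for $t$ and $F=\langle g_0,g_1,g_2\rangle$. Let $c$ be four more than the number of critical points of $f_0$. For $F_3\times\Z$ take the product of $S^1$ with the connected sum of three copies of $S^1\times S^{m-2}$, and let $f_0$ be the projection.

Choose $n>c'[G:G_0]$, and $\ell$ so large that $1/\lambda\ge\Theta$. Put $L'=L(g_0-1,\,g_1-1-\ell,\,g_2-1)$. Take generators $e_1,\dots,e_n,e'_2,\dots,e'_n$, and let $B+B't$ have the rows
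$$\sum_lL'_{1l}e_l,\qquad te'_j-e_j,\qquad te_j+e'_j+\sum_lL'_{jl}e_l\qquad(2\le j\le n).$$
On deleting the first row and the column $e_1$, both $B$ and $B'$ become triangular with diagonal entries $\pm1$, after reordering. So 4.2 applies with $r=r'=2n-1$ and $k=k'=2n-2$. It gives $M$, and a Morse function with $c$ critical points. This proves (i).

Eliminating $e'_j=t^{-1}e_j$ shows that $D$ is chain equivalent to $L_{n,\ell}:\La^n\to\La^n$. Let $f,v$ be as in (ii). Any based free complex isomorphic to $C^{Nov}(M,f,v)$ has rank at most $c'$ in degree $5$; ranks are well defined because $\wh\La$ maps to $\Z((z))$. By 4.2 (ii) and 5.3, the entries of its differentials cannot all converge beyond $\lambda$. In particular they cannot all lie in $\La$.

For the growth, we use the fact that a flow line from $\wt p$ to $g\wt q$ satisfies
$$|g|\le C(1+|\xi(g)|)\tag{3}$$
for a constant $C$ (compare the conical property in \cite{P4}). To see this, surround each critical point by two small concentric balls. Outside the inner balls the length of a flow line is bounded by a constant times the drop of $\wt f$. Hence so is the number of its passages between an inner sphere and an outer sphere. Replace by a short path each stay in an outer ball which reaches the inner ball. The result is a homotopic path with length linearly bounded by the drop, which gives (3).

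Suppose that $\Theta'=\limsup\mathcal F_j(f,v)^{1/j}<1/\lambda$. Choose $\rho>\lambda$ and $\vartheta>1$ with $\Theta'\rho\,\vartheta^C<1$. By (3) all the entries of the differentials of $C^{Nov}(M,f,v)$ converge beyond $\lambda$, which we have just excluded. So $\Theta'\ge1/\lambda\ge\Theta$.
\end{proof}

\begin{para}{Example 6.5}
There is a Morse function $f:M\to S^1$, with $\pi_1(M)=\Z$, such that every $v\in\GT(f)$ has infinitely many rigid flow lines.

Let $N=S^5\times S^{m-6}$ with $m\ge13$. Give $N\times I$ a Morse function with a cancelling pair of indices $1,2$. The middle level is $N\,\#\,(S^1\times S^{m-2})$. In it, take the band sum of two oppositely oriented parallel copies of $S^5$, with the band running once round $S^1$. Perform surgery on this sphere over a short interval. The resulting \emph{$p$-block} has critical points of indices $1,6,m-6,2$, in ascending order. Call the one of index $6$ $p$.

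Define the \emph{$q$-block} in the same way, using a cancelling pair of indices $m-2,m-1$ and two copies of $S^{m-6}$. Its indices are $m-2,m-5,5,m-1$, in ascending order. Call the point of index $5$ $q$.

The bands can be shortened in the simply connected manifold $N\times I$, so both spheres are unknotted there. The blocks are therefore connected sums of $N\times I$ with simply connected manifolds having the homology of $S^6\times S^{m-6}$ and $S^5\times S^{m-5}$ respectively. Glue the two blocks in a circle to obtain $(M,f)$.

Label the lifts in the infinite cyclic cover $q_0,p_0,q_1,p_1,\dots$ in ascending order. Let $W_k$ extend from just below $q_0$ to just above $p_k$. Its fundamental group is free on two loops, one in each boundary level. Use real coefficients with monodromy $-1$ round both. In $W_0$ the two band sums meet in four points, and the incidence number is $\pm(1-(-1))^2=\pm4$. So $H_5(W_0,\partial_-W_0)=0$. By the connected sum description, $H_5(W_k,\partial_-W_k)$ has dimension $k$. In the same way, the dimension is $k+1$ if $W_k$ is shortened to omit $p_k$, and it is $k$ if $W_k$ is shortened to omit $q_0$.

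Now let $v\in\GT(f)$ be arbitrary. There are no critical points of index $4$. So the $(k+1)\times(k+1)$ incidence matrix between the $p_j$ and the $q_j$ has rank $1$, and it becomes zero on deleting either the row of $p_k$ or the column of $q_0$. Its $(p_k,q_0)$ entry is therefore nonzero. Thus there is a flow line from $p_k$ to $q_0$ for every $k\ge0$. \qed
\end{para}

\begin{para}{Remark 6.6}
(i) Nothing is asserted about the torsion of the isomorphism in 6.1. The gradient in 6.3 is not asserted to be close to a given one.

(ii) Theorem 6.2 concerns the complex $P$ together with its chain map to $C(\wt M)$. For the isomorphism $\wh P\cong C^{Nov}$ alone, 6.1 and 6.4 give the answer for virtually polycyclic groups and for large groups. This includes all surface groups and right-angled Artin groups. We do not settle the case of a group which is not large and fails the Ore condition.

(iii) We do not know whether 6.3 extends to closed 1-forms of higher rank. Nor do we know whether indices $2$ and $m-2$ can be allowed when every regular level has fundamental group $H$, which is not the case in 6.5.
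\end{para}

\end{document}
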